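\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{rk}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathrm{F}}

\begin{document}
\title[Free-by-cyclic groups and conjugacy classes]{Free-by-cyclic groups and conjugacy classes of finite subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Brady, Clay and Dani: some CAT($0$) group without $\Z^3$ subgroups has a subgroup of type $\F_3$ whose elements of finite order fall into infinitely many conjugacy classes.

The proof uses no Morse theory. The ambient group is the square of a two-generator, two-relator hyperbolic group, and the order of the elements can be prescribed.
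\end{abstract}

\maketitle

The finite subgroups of a CAT($0$) group lie in finitely many conjugacy classes \cite[II.2.8]{BH}, but this property need not pass to subgroups, even to those of type $\F_n$. Counterexamples were found by Feighn and Mess \cite{FM} in finite extensions of products of free groups, by Bridson \cite{Bridson} among integer matrix groups, and by Leary and Nucinkis \cite{LN} in finite extensions of right-angled Artin groups. Brady, Clay and Dani \cite[Theorem~2.2]{BCD} gave one of type $\F_3$ inside a CAT($0$) group with no $\Z^3$ subgroup. They obtained type $\F_3$ from Bestvina--Brady Morse theory \cite{BB}, by computing ascending and descending links in a product of two hexagon complexes. In \cite{BCD2} they went on to find a finitely presented example inside a hyperbolic group.

This note gives a simpler proof of the type $\F_3$ theorem (Theorem~\ref{cat}), along with its companion for finitely generated subgroups of hyperbolic groups (Theorem~\ref{hyp}). The idea is to use a hyperbolic group $G$ which is a quotient of a free-by-cyclic group. Then the $1$-skeleton of a $K(G,1)$ lies in a mapping torus, and type $\F_3$ follows because $2+2>3$: a cell of dimension at most $3$ in a product has a factor of dimension at most $1$. This replaces the Morse functions, their links and the Morse lemma. Our $G$ comes from one relation, which equates a word of length four with its reverse, and checking the curvature amounts to observing that six residues are distinct.

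Several ingredients are borrowed. The plan of squaring a hyperbolic group built from a cyclically symmetric $2$-complex is that of \cite{BCD}, and counting classes by centralizers comes from \cite[Lemma~2]{Bridson} and \cite[Proposition~1.1]{BCD2}. Wise \cite{Wise} used positive words without repeated two-letter subwords to obtain negative curvature, and he suggested creating torsion by killing a power of an element of a finitely generated kernel \cite[\S3]{BCD2}. The type $\F_3$ assertion of Proposition~\ref{prop} is a special case of a theorem of Kuckuck \cite{K14} (see also \cite{K26}), and is closely related to Meinert's inequality for $\Sigma$-invariants \cite[Lemma~9.1]{Gehrke}. We prove it directly and use neither result. Auxiliary groups mapping to a given one are used to establish finiteness properties, in a different way, in \cite[Proposition~4.3]{K14} and \cite{LS}.

\section{Counting conjugacy classes in fibre products over $\Z$}

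Proposition~\ref{prop} reduces both theorems to two conditions on a single group. Recall that a group $G$ has type $\F_3$ if some $K(G,1)$ complex has finite $3$-skeleton; such a group is finitely presented. We need two standard facts \cite[Chapter~7]{Geo}: a group has type $\F_3$ if and only if a given subgroup of finite index does, and an extension of one group of type $\F_3$ by another has type $\F_3$.

\medskip
\noindent
\textbf{Setting.}
Let $G$ be a group of type $\F_3$, let $\chi\colon G\to\Z$ be a homomorphism, and let $t\in G$ satisfy $\chi(t)=1$. Assume that
\begin{itemize}
\item[(a)] there is an epimorphism $p\colon A=F\rtimes\Z\to G$, with $F$ free of finite rank, such that $\chi p$ is the projection $A\to\Z$;
\item[(b)] there is an element $\sigma\in G$ of finite order whose centralizer lies in $\ker\chi$.
\end{itemize}
Put
$$
N=\ker\chi \qquad\text{and}\qquad H=\{(g,g')\in G\times G : \chi(g)=\chi(g')\}.
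$$

\begin{prop}\label{prop}
In this setting $N$ is finitely generated and $H$ has type $\F_3$. Each of them contains infinitely many pairwise non-conjugate elements of the same order as $\sigma$.
\end{prop}

\begin{proof}
Let $\sigma_k=t^k\sigma t^{-k}\in N$. If $g\sigma_kg^{-1}=\sigma_l$, then $t^{-l}gt^k$ centralizes $\sigma$, so $\chi(g)=l-k$ by (b). Hence the $\sigma_k$ are pairwise non-conjugate in $N$. Likewise, if $(g,g')$ conjugates $(\sigma,\sigma_k)$ to $(\sigma,\sigma_l)$, then $\chi(g)=0$ and $\chi(g')=l-k$. Hence the elements $(\sigma,\sigma_k)$ are pairwise non-conjugate in $H$.

The group $N=p(F)$ is finitely generated by (a). It remains to show that $H$ has type $\F_3$.

Let $E$ be a $K(A,1)$ complex, for instance a mapping torus of a graph. Attach $2$-cells to kill $\ker p$, and then higher cells to kill the higher homotopy groups. The result is a $K(G,1)$ complex $B$ whose $1$-skeleton lies in $E$. Let $W\to B\times B$ be the infinite cyclic cover corresponding to $H$, and let
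$$
W_1,\quad W_2,\quad W_0=W_1\cap W_2
$$
be the preimages of $E\times B$, $B\times E$ and $E\times E$. These are aspherical, and they are connected because $p$ is onto. The group
$$
\pi_1(W_1)=\{(a,g)\in A\times G:\chi p(a)=\chi(g)\}
$$
projects onto $G$ with kernel $F$, so it has type $\F_3$. The same holds for $\pi_1(W_2)$, and for $\pi_1(W_0)$, which projects onto $A$ with kernel $F$. Thus each $W_i$ is homotopy equivalent to a complex with finite $3$-skeleton. So is $U=W_1\cup W_2$: form the double mapping cylinder of $W_1\leftarrow W_0\to W_2$ using these complexes and cellular maps between them.

A cell of $B\times B$ of dimension at most $3$ has a factor of dimension at most $1$, and that factor lies in $E$. Therefore $U$ contains the $3$-skeleton of $W$, which gives $\pi_1(U)=H$ and $\pi_2(U)=0$. We have found a complex with finite $3$-skeleton, fundamental group $H$ and trivial $\pi_2$. Attaching cells of dimension at least $4$ makes it a $K(H,1)$.
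\end{proof}

Condition (a) can often be read off from a single relation.

\begin{ex}\label{ex}
Suppose that $G$ is generated by $t$ and an element $s$ with $\chi(s)=0$. Write $s_k=t^kst^{-k}$, and suppose that
$$
s_4=u(s_1,s_2,s_3)\,s_0^{-1}\,v(s_1,s_2,s_3)
$$
for some words $u$ and $v$. Let $F$ be free on $x_0,\dots,x_3$, and define $\phi\colon F\to F$ by
$$
x_0\mapsto x_1\mapsto x_2\mapsto x_3\mapsto u(x_1,x_2,x_3)\,x_0^{-1}\,v(x_1,x_2,x_3).
$$
The four images form a basis of $F$, so $\phi$ is an automorphism. The homomorphism $x_k\mapsto s_k$ carries $\phi$ to conjugation by $t$, so it extends to $F\rtimes_\phi\Z\to G$, with the generator of $\Z$ sent to $t$. The image contains $s$ and $t$, and (a) holds.
\end{ex}

\section{Subgroups of a hyperbolic group and of its square}

We now apply Proposition~\ref{prop} to one explicit family of groups. Fix an integer $m\geq2$. For $m=8$, the next two statements contain Theorems~2.1 and~2.2 of \cite{BCD}.

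\begin{theorem}\label{hyp}
Some hyperbolic group $G$ has a finitely generated subgroup in which the elements of order $m$ form infinitely many conjugacy classes.
\end{theorem}

\begin{theorem}\label{cat}
Some CAT($0$) group without $\Z^3$ subgroups has a subgroup of type $\F_3$, in particular finitely presented, in which the elements of order $m$ form infinitely many conjugacy classes.
\end{theorem}

The group in Theorem~\ref{cat} will be $G\times G$. We use the link condition \cite[II.4.1, II.5.2, II.5.6]{BH}: a finite connected $2$-complex made of convex hyperbolic polygons has CAT($-1$) universal cover if every embedded circle in every vertex link has length at least $2\pi$.

\medskip
\noindent
\textbf{The octagon complex.}
Choose a multiple $n\geq9$ of $m$, and let $X$ be the $2$-complex of the presentation
$$
\langle\, a_i \mid a_i\,a_{i+1}\,a_{i+3}\,a_{i-1}=a_{i-1}\,a_{i+3}\,a_{i+1}\,a_i\,\rangle,\qquad i\in\Z/n.
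$$
Make each $2$-cell a regular hyperbolic octagon with angles $2\pi/3$. Such an octagon exists because $2\pi/3<3\pi/4$. To verify the link condition, we need only show that the link of the vertex has no loops and no double edges.

Write $i^-$ and $i^+$ for the link vertices given by the start and the end of $a_i$. The two corners of the $i$th octagon where the sides of its relation meet give the edges $\{i^-,(i-1)^-\}$ and $\{i^+,(i-1)^+\}$. These $2n$ edges are distinct, and none is a loop. Every other corner is a two-letter subword $a_ja_k$ of one side of a relation, and gives the edge $\{j^+,k^-\}$. In the six possible positions, $k-j$ equals
$$
1,\quad 2,\quad -4,\quad 4,\quad -2,\quad -1.
$$
These are distinct modulo $n$. So $k-j$ determines the position, and then $j$ determines the octagon. Hence no edge is repeated, and the universal cover $Y$ of $X$ is CAT($-1$).

\medskip
\noindent
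\textbf{The hyperbolic group.}
The shift $i\mapsto i+1$ defines an isometry of $X$ of order $n$. Let $s$ be its lift to $Y$ fixing a base vertex $y$, so that $sa_is^{-1}=a_{i+1}$, and put
$$
G=\pi_1(X)\rtimes\langle s\rangle .
$$
This group acts properly and cocompactly by isometries on $Y$, so it is hyperbolic. It has type $\F_3$ because $X$ is finite and aspherical. Let $t=a_0$, and define $\chi\colon G\to\Z$ by $\chi(a_i)=1$ and $\chi(s)=0$.

We check (a). Since $a_i=s^its^{-i}$, the elements $s$ and $t$ generate $G$, and the relation with $i=0$ reads
\begin{equation}\label{rel}
t\,s\,t\,s^2\,t\,s^{-4}\,t\,s=s^{-1}\,t\,s^4\,t\,s^{-2}\,t\,s^{-1}\,t.
\end{equation}
Multiplying on the right by $t^{-4}$ turns this into
$$
s_1\,s_2^2\,s_3^{-4}\,s_4=s_0^{-1}\,s_1^4\,s_2^{-2}\,s_3^{-1},
$$
where $s_k=t^kst^{-k}$. So Example~\ref{ex} applies.

We check (b) for $\sigma=s^{n/m}$, which has order $m$. The isometry of $X$ covered by $\sigma$ moves every open edge and every open octagon off itself, so $\sigma$ fixes only vertices of $Y$. Its fixed set is convex, and therefore equals $\{y\}$. The centralizer of $\sigma$ thus lies in the stabilizer of $y$, which is $\langle s\rangle\leq\ker\chi$.

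Proposition~\ref{prop}, applied to $N\leq G$, now proves Theorem~\ref{hyp}. \qed

\medskip
\noindent
\textbf{Passing to the square.}
The group $G\times G$ acts properly and cocompactly by isometries on the CAT($0$) space $Y\times Y$. A hyperbolic group contains no $\Z^2$ \cite[III.$\Gamma$.3.10]{BH}. An abelian subgroup of $G\times G$ therefore has two projections of rank at most $1$, and cannot be $\Z^3$. By Proposition~\ref{prop}, the subgroup $H\leq G\times G$ has the properties required in Theorem~\ref{cat}. \qed

\begin{rk}
The defining relations of $\pi_1(X)$ are conjugate under $\langle s\rangle$, so $G$ is presented on $s$ and $t$ by $s^n=1$ and \eqref{rel}.

As for the examples of \cite{BCD}, $N$ is not finitely presented and $H$ is not of type $\F_4$. Otherwise, passing to a subgroup of finite index, we would obtain an infinite cyclic cover of $X$ or of $X\times X$ with finite-dimensional rational homology. The Wang sequence would then force the base to have Euler characteristic $0$, whereas both $X$ and $X\times X$ have Euler characteristic $1$.
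\end{rk}

\begin{thebibliography}{99}

\bibitem{BB} M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470.

\bibitem{BCD} N.~Brady, M.~Clay and P.~Dani, \emph{Morse theory and conjugacy classes of finite subgroups}, arXiv:0709.3802.

\bibitem{BCD2} N.~Brady, M.~Clay and P.~Dani, \emph{Morse theory and conjugacy classes of finite subgroups II}, arXiv:0905.0095.

\bibitem{Bridson} M.~R.~Bridson, \emph{Finiteness properties for subgroups of $\mathrm{GL}(n,\Z)$}, Math. Ann. 317 (2000), 629--633.

\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{FM} M.~Feighn and G.~Mess, \emph{Conjugacy classes of finite subgroups of Kleinian groups}, Amer. J. Math. 113 (1991), 179--188.

\bibitem{Gehrke} R.~Gehrke, \emph{The higher geometric invariants for groups with sufficient commutativity}, Comm. Algebra 26 (1998), 1097--1115.

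\bibitem{Geo} R.~Geoghegan, \emph{Topological methods in group theory}, Grad. Texts in Math. 243, Springer, 2008.

\bibitem{K14} B.~Kuckuck, \emph{Subdirect products of groups and the $n$-$(n+1)$-$(n+2)$ conjecture}, Q. J. Math. 65 (2014), 1293--1318.

\bibitem{K26} B.~Kuckuck, \emph{Finiteness properties of fibre products over virtually nilpotent quotients}, arXiv:2609.08911.

\bibitem{LN} I.~J.~Leary and B.~E.~A.~Nucinkis, \emph{Some groups of type VF}, Invent. Math. 151 (2003), 135--165.

\bibitem{LS} K.~Li and L.~J.~S\'anchez Salda\~na, \emph{Improving finiteness properties via factorisation}, arXiv:2612.12198.

\bibitem{Wise} D.~T.~Wise, \emph{Incoherent negatively curved groups}, Proc. Amer. Math. Soc. 126 (1998), 957--964.

\end{thebibliography}

\end{document}
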